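\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathrm G_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm U}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
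\renewcommand{\Im}{\operatorname{Im}}

\title[Singularities of calibrated cycles with symmetry]{On the singularities of calibrated cycles with symmetry in $\G$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the singularities of associative cycles with two independent infinitesimal symmetries, and of coassociative cycles with three, in an arbitrary $\G$ manifold. Such a cycle is locally a finite sum of smooth pieces, monomial cusps, and conical pieces modelled on seven explicit cones. Every model occurs, and the number of symmetries cannot be lowered. For actions of $\T^2$, $\T^3$ and $\SU(2)$ we count the pieces through each point. As an application, we find complete associatives with cusps of every type in the manifolds of Foscolo--Haskins--Nordstr\"om.
\end{abstract}

\maketitle

\section{Introduction}

A manifold with holonomy in $\G$ carries two calibrations, the $3$-form $\vphi$ and the $4$-form $*\vphi$ \cite{HL}. The submanifolds they calibrate are called associative and coassociative. Limits of such submanifolds are calibrated integer rectifiable currents, and little is known in general about their singularities.

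Many of the known singular examples come from symmetry. If a group acts on the submanifold with cohomogeneity one, the calibration equation becomes an ODE, which degenerates at the lower-dimensional orbits. This method was applied in $\R^7$ by Harvey--Lawson and Lotay \cite{HL,Lot1}, and in the Bryant--Salamon manifolds by Kawai and Karigiannis--Lotay \cite{Kaw,KL}. Goldstein \cite{Gol} described invariant calibrated submanifolds by gradient lines, and proved that the singular fibres of torus-invariant special Lagrangian fibrations are locally diffeomorphic to cones times balls. Madsen and Swann \cite{MS} determined the local structure of multi-Hamiltonian $\T^3$-actions on $\G$ manifolds.

The closest result to ours is the regularity theorem of Aslan and Trinca \cite[Theorems 6.12, 7.5 and 7.19]{AT}. They assume that the ambient manifold has a cohomogeneity two action of $\T^2\times\SU(2)$. They show that $\T^2$-invariant associatives and $\SU(2)$-invariant coassociatives are then smooth. They also show that a singular $\T^3$-invariant coassociative has the Harvey--Lawson cone times $\R$ as a tangent cone, and note that this last statement needs only the $\T^3$-action. Their smoothness results use the full group. They remark that their blow-up method does not exclude branch points on $\T^2$-invariant associatives \cite[Remark 6.13]{AT}.

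\subsection{Main results}
We remove the hypothesis on the ambient manifold. Only the cycle needs symmetries. They may be local, and they need not generate a compact group. The terminology is fixed in Section~\ref{sec:prelim}, and the first result is Theorem~\ref{thm:main} together with Proposition~\ref{prop:sharp}.

\begin{theorem*}
Let $T$ be an associative ($k=3$) or coassociative ($k=4$) cycle in a $\G$ manifold, with $k-1$ linearly independent infinitesimal symmetries near $p\in\supp T$. Near $p$, $T$ is a finite sum, with positive integer multiplicities, of calibrated cycles of the following kinds:
\begin{enumerate}
\item smooth submanifolds;
\item cusps $\R^{k-2}\times\{(t^a,t^b):t\in\C\}$, with $2\le a<b$ coprime;
\item if $k=3$, conical cycles modelled on the Harvey--Lawson or the Bor\r{u}vka cone;
\item if $k=4$, conical cycles modelled on $\R$ times the Harvey--Lawson cone, or on the Lawson--Osserman, quadric, tetrahedral or dihedral cone.
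\end{enumerate}
In particular, $T$ has a unique tangent cone at $p$. All these models occur. With $k-2$ symmetries the statement is false, and infinitely many non-congruent cones appear.
\end{theorem*}

The cones themselves are classical \cite{HL,LO,Eji,Sek,Mas}, and Mashimo \cite{Mas} classified the coassociative cones with homogeneous link. The new point is that nothing else can happen. General theory \cite{Sim1,Lot2} gives conical behaviour once a tangent cone is known to have multiplicity one and a smooth link. We assume neither, and the cusps show that multiplicity one can fail.

For compact groups we also settle existence and uniqueness (Theorem~\ref{thm:table}).

\begin{theorem*}
Consider $\T^2$- or $\SU(2)$-invariant associatives, or $\T^3$- or $\SU(2)$-invariant coassociatives. At a point whose orbit has dimension at most $k-2$, the number and the type of the invariant branches depend only on the isotropy representation. They are given by Table~\ref{tab}. In particular, coassociative cusps do not occur for compact groups of dimension at least three.
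\end{theorem*}

The regularity theorem of \cite{AT} follows by inspecting the table (Corollary~\ref{cor:AT}). Finally, we turn to the complete $\SU(2)^2\times\U(1)$-invariant manifolds of Foscolo--Haskins--Nordstr\"om \cite{FHN}, which we call FHN manifolds. For two particular conjugacy classes of $2$-tori, the invariant associatives in them were classified in \cite[Theorem 8.4]{AT} and are smooth. Other tori behave differently (Theorem~\ref{thm:FHN}).

\begin{theorem*}
Every FHN manifold contains complete $\T^2$-invariant associative cycles with a Harvey--Lawson singularity and, for all coprime $2\le a<b$, a two-parameter family of such cycles with an $(a,b)$-cusp. If the singular orbit is $S^2\times S^3$, every cusp also occurs on a compact associative cycle.
\end{theorem*}

\subsection{Overview of the paper}
Section~\ref{sec:prelim} contains the background and the list of models. In Section~\ref{sec:red} we show that an invariant cycle is swept out, near a point, by finitely many trajectories of a vector field on a slice, apart from a piece lying in the degenerate orbits. The key estimate is Lemma~\ref{lem:growth}. It uses the lower density bound for minimizing currents to keep a trajectory away from the directions in which the blown-up ODE degenerates.

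Section~\ref{sec:circle} treats circle stabilizers, where the cusps arise, and Section~\ref{sec:cone} treats the stabilizers $\T^2$ and $\SU(2)$, where the cones arise. We prove the classification in Section~\ref{sec:class} and give examples in Section~\ref{sec:ex}. Two appendices contain the ODE analysis and a computation with harmonic cubics.

\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation, recall the facts we need from geometric measure theory, and define the local models.

\subsection{$\G$ manifolds}
Throughout, $(M,\vphi)$ is a connected $7$-manifold with a torsion-free $\G$-structure and metric $g$. It need not be complete. Since $g$ is Ricci-flat, $g$, $\vphi$ and all Killing fields are real analytic in normal coordinates \cite{DK}. A unit vector identifies $T_pM$ with $\R\oplus\C^3$ in such a way that
\begin{equation}\label{eq:flat}
\vphi_0=dx\wedge\omega+\Re\Omega,\qquad *\vphi_0=\tfrac12\omega^2-dx\wedge\Im\Omega .
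\end{equation}
Its stabilizer in $\G$ is $\SU(3)$, and the diagonal torus of $\SU(3)$ is maximal in $\G$.

We write $(k,\alpha)$ for either $(3,\vphi)$ or $(4,*\vphi)$. Given vectors $U_1,\dots,U_{k-1}$, define $X$ by
\begin{equation}\label{eq:X}
g(X,\cdot)=\alpha(U_1,\dots,U_{k-1},\cdot).
\end{equation}
Suppose that the $U_i$ are independent. By \cite[Chapter IV]{HL}, they lie in a calibrated plane if and only if $k=3$ or $\vphi(U_1,U_2,U_3)=0$. The plane is then unique, it is spanned by the $U_i$ and $X$, and $|X|=|U_1\wedge\dots\wedge U_{k-1}|$.

Up to conjugacy, there are four homomorphisms $\SU(2)\to\G$ with finite kernel (see \cite{Mas}). The group $\Sp(1)^2$ acts on $\R^7=\Im\HH\oplus\HH$ through $\G$, by $(q_1,q_2)\cdot(x,v)=(q_2x\bar q_2,\,q_1v\bar q_2)$. \emph{Type I} is its first factor and \emph{type II} its second. \emph{Type III} is $\SO(3)\subset\SU(3)$. \emph{Type IV} is the action of $\SO(3)$ on the harmonic cubics on $\R^3$.

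\subsection{Calibrated cycles}
A \emph{calibrated cycle} in an open set is a locally integer rectifiable $k$-current without boundary whose oriented tangent planes are calibrated by $\alpha$ almost everywhere. It is locally mass minimizing. We use the constancy theorem and the following two facts \cite{All,Sim2}.
\begin{itemize}
\item[(D)] If $T$ is a calibrated cycle in a small ball $B_\rho(x)$ and $x\in\supp T$, then its mass in that ball is at least $c\rho^k$. The constant $c>0$ is locally uniform on $M$ and independent of $T$.
\item[(A)] If a plane of multiplicity one is a tangent cone of $T$ at $x$, then $T$ is a smooth submanifold near $x$.
\end{itemize}
An \emph{infinitesimal symmetry} of $T$ is a vector field whose local flow preserves $\vphi$ and $T$. Linear independence of symmetries is meant over $\R$, not pointwise. A symmetry $U$ is tangent to $T$ almost everywhere, because the blow-up of $T$ at $x$ is invariant under translation by $U(x)$.

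\begin{lemma}\label{lem:smooth}
Let $Y_1,\dots,Y_k$ be smooth vector fields that are independent at $p\in\supp T$ and span the tangent plane of $T$ almost everywhere. Then, near $p$, $T$ is a multiple of a smooth submanifold. This applies to $U_1,\dots,U_{k-1},X$ whenever the $U_i$ are symmetries of $T$ that are independent at $p$.
\end{lemma}

\begin{proof}
Write $T=\varrho\,Y_1\wedge\dots\wedge Y_k$ for a Radon measure $\varrho$, and choose $1$-forms $\eta^j$ dual to the $Y_j$. Testing $\partial T=0$ on $u\bigwedge_{i\ne j}\eta^i$ gives $\int(Y_ju+c_ju)\,d\varrho=0$ for all test functions $u$, with $c_j$ smooth. Hence the flow $\Phi^j$ of $Y_j$ multiplies $\varrho$ by a positive function, and so preserves $\supp T$.

Use coordinates $(t,y)\mapsto\Phi^1_{t_1}\cdots\Phi^k_{t_k}(y)$, with $y$ in a transversal through $p$. In them, $\supp T$ is the product of a cube with a set $S$. By (D), $\supp T$ has locally finite $k$-dimensional measure, so $S$ is finite near $p$. The constancy theorem gives the first claim. For the second, the identity $|X|=|U_1\wedge\dots\wedge U_{k-1}|$ holds almost everywhere on $T$, and hence at $p$.
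\end{proof}

\subsection{The local models}

\begin{definition}
Let $L$ be the germ at $p$ of a calibrated cycle of multiplicity one.
\begin{enumerate}
\item $L$ is an \emph{$(a,b)$-cusp}, for coprime $2\le a<b$, if in some analytic chart it is
\[\R^{k-2}\times\{(t^a,t^b):t\in\C\}\times\{0\}\subset\R^{k-2}\times\C^2\times\R^{5-k}.\]
\item Let $C\subset\R^{7-d}$ be the cone over the orbit of a unit vector $\theta_0$ under a compact linear group $K$. Then $L$ is \emph{conical with model} $\R^d\times C$ if, in some analytic chart that is isometric at $p$, it is
\[\R^d\times\{\kappa\cdot r\theta(r):\kappa\in K,\ 0\le r<\varepsilon\}.\]
Here $\theta$ is a curve of unit vectors, analytic at $r=0$, with $\theta(0)=\theta_0$ and constant stabilizer.
\end{enumerate}
\end{definition}

The tangent cone of a cusp is a plane of multiplicity $a$. That of a conical germ is $\R^d\times C$ with multiplicity one. If the latter is a plane, the germ is smooth by (A). Up to isometry, the cones we meet are:
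\begin{itemize}
\item the \emph{Harvey--Lawson cone} $\{|z_1|=|z_2|=|z_3|,\ z_1z_2z_3\ge0\}\subset\C^3$;
\item the \emph{Lawson--Osserman cone} $\{(\frac{\sqrt5}{2}|v|^{-1}\bar viv,\,v)\}\subset\Im\HH\oplus\HH$;
\item the \emph{quadric cone} $\{z_1^2+z_2^2+z_3^2=0\}\subset\C^3$;
\item the \emph{Bor\r{u}vka}, \emph{tetrahedral} and \emph{dihedral cones}, which are the cones over the type IV orbits of $2x_3^3-3x_3(x_1^2+x_2^2)$, of $x_1x_2x_3$ and of $x_1^3-3x_1x_2^2$.
\end{itemize}

\section{The reduced system}\label{sec:red}
In this section, we reduce the local study of invariant cycles to that of the trajectories of a vector field which tend to one of its zeros.

\subsection{Slices}
We work in normal coordinates at $p$. Let $K$ be a compact connected group that acts near $p$ with finite kernel, fixes $p$ and preserves $\vphi$. Its action is linear. Let $\fm$ be a $K$-invariant $d$-dimensional space of $\vphi$-preserving vector fields on which evaluation at $p$ is injective. Put $N=\fm(p)^\perp$ and $m=k-d$.

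For small balls $D\subset\fm$ and $B\subset N$, sending $(y,z)$ to the time-one flow of $y$ applied to $z$ identifies $D\times B$ with a neighbourhood of $p$. We call a cycle \emph{invariant} if it is preserved by $K$ and by the flows of $\fm$. Its support is then the product of $D$ with a $K$-invariant subset of $B$. We need two situations.

\begin{enumerate}
\item[(a)] $\dim K=m-1\ge1$. Let $U_1,\dots,U_{m-1}$ be a basis of $\fk$ and $U_m,\dots,U_{k-1}$ a basis of $\fm$, and define $X$ by \eqref{eq:X}. Put $E=N$. Let $Z$ be the component of $X$ tangent to $B$ in the splitting $TM|_B=TB\oplus\fm$. Let $\Sigma\subset B$ be the set where $U_1,\dots,U_{m-1}$ are dependent.
\item[(b)] $k=3$, $d=0$ and $K=\SU(2)$, with standard generators $V_1,V_2,V_3$. Let $E\subset N$ be the subspace fixed by the circle generated by $V_1$. Put $(U_1,U_2)=(V_2,V_3)$. Then $X=V_2\times V_3$ is invariant under this circle, hence tangent to $E$, and we put $Z=X|_E$. Let $\Sigma\subset B$ be the fixed set of $K$.
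\end{enumerate}

In both cases $Z$ is an analytic vector field on $E\cap B$ that vanishes on $\Sigma$. Writing $U_i(z)=A_iz$ for $i<m$, we have
\begin{equation}\label{eq:lead}
Z=\beta_0^\sharp+O(|z|^m),\qquad \beta_0=\alpha_p\big(A_1z,\dots,A_{m-1}z,U_m(p),\dots,U_{k-1}(p),\cdot\big)\big|_E .
\end{equation}

A \emph{trajectory} is a non-constant integral curve $\gamma$ of $Z$, and we put $L_\gamma=D\times K\cdot\gamma$. In (a), $Z$ is $K$-invariant. In (b), distinct points of $E\setminus\Sigma$ on the same orbit are exchanged by the Weyl element. This element reverses $Z$, so it cannot preserve a trajectory, since it would fix a point on it. In either case the stabilizer is constant along $\gamma$, and $\gamma$ meets each orbit at most once unless $K\cdot\gamma$ is compact.

Suppose that $L_\gamma$ is calibrated and that $\gamma$ meets each orbit at most once. Then $|U_1\wedge\dots\wedge U_{k-1}\wedge Z|=|X|^2$ along $\gamma$. Hence, for any interval $I$,
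\begin{equation}\label{eq:vol}
\vol(L_{\gamma|I})\asymp\int_I|X(\gamma(t))|^2dt,\qquad \vol(D\times K\cdot\gamma(t))\asymp|X(\gamma(t))| ,
\end{equation}
with constants independent of $I$ and $t$.

\begin{lemma}\label{lem:bdry}
If $L_\gamma$ is calibrated and has finite volume, an end of $\gamma$ that is defined for infinite time contributes no boundary to $L_\gamma$.
\end{lemma}

\begin{proof}
This is clear if $K\cdot\gamma$ is compact. Otherwise \eqref{eq:vol} gives times $t_j$ tending to that end with $X(\gamma(t_j))\to0$. The corresponding boundary terms in Stokes' theorem tend to zero, again by \eqref{eq:vol}.
\end{proof}

\subsection{Decomposition}

\begin{proposition}\label{prop:dec}
Near $p$, every invariant calibrated cycle is a finite sum
\[T=T_0+\sum_j n_jL_{\gamma_j}.\]
Here the $n_j$ are positive integers, each $\gamma_j$ tends to $0$ as $t\to+\infty$ or as $t\to-\infty$, and $T_0$ is an invariant calibrated cycle supported in $D\times\Sigma$.
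\end{proposition}

\begin{proof}
In (b), the function $\vphi(V_1,V_2,V_3)$ is constant by Cartan's formula, and it vanishes at $p$. So $\supp T$ contains no $3$-dimensional orbit, and lies in $K\cdot E$.

In both situations, Lemma~\ref{lem:smooth} applies at each point of $(E\cap\supp T)\setminus\Sigma$. It shows that outside $D\times\Sigma$ the current $T$ is a locally finite sum $\sum n_\gamma L_\gamma$ over maximal trajectories. We may assume that $T$ has finite mass in $D\times B$. An end of $\gamma$ reached in finite time tends to $\partial B$. By Lemma~\ref{lem:bdry}, each $L_\gamma$ is therefore a calibrated cycle in $D\times B$. So is the remainder $T_0$, which is the restriction of $T$ to $D\times\Sigma$. By (D), only finitely many $L_\gamma$ meet $\frac12D\times\frac12B$.

It remains to show that an end with $\liminf|\gamma|=0$ tends to $0$. If not, it crosses some shell $\{\rho<|z|<2\rho\}$ infinitely often. Each crossing sweeps out a calibrated cycle in the product of $D$ with the shell, and has mass at least $c(\rho)>0$ by (D). This contradicts the finiteness of the mass. Shrinking $B$, we are left with the ends that tend to $0$.
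\end{proof}

\subsection{The multi-moment map}
We call the data \emph{Hamiltonian} if $\fk\oplus\fm$ is a Lie algebra that is abelian or isomorphic to $\mathfrak{su}(2)$. Cartan's formula then has two consequences.

First, for $k=4$ the function $\vphi(U_1,U_2,U_3)$ is constant, hence zero. So for either $k$, \emph{every} $L_\gamma$ is calibrated. Second, $g(X,\cdot)$ restricts to a closed form on $E\cap B$. In (b) this holds because its differential is a multiple of $\vphi(V_1,\cdot,\cdot)$, and $V_1=0$ on $E$.

Let $f$ be the primitive with $f(0)=0$. This is the multi-moment map of \cite{MS,AT}, restricted to the slice. We have
\begin{equation}\label{eq:P}
Z(f)=|X|^2,\qquad f=P+O(|z|^{m+1}),\qquad Z=\nabla P+O(|z|^m),
\end{equation}
where $P$ is the homogeneous polynomial of degree $m$ on $E$ with $dP=\beta_0$.

\begin{lemma}\label{lem:growth}
Suppose that the data are Hamiltonian and that $\gamma$ tends to $0$. Then $L_\gamma$ is a calibrated cycle near $p$, and there is $c>0$ such that $|P(\gamma(t))|\ge c|\gamma(t)|^m$ near that end.
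\end{lemma}

\begin{proof}
Let $L$ be swept out by the part of $\gamma$ between $\gamma(t)$ and $0$, and put $r=|\gamma(t)|$. By \eqref{eq:vol} and \eqref{eq:P}, $\vol(L)\asymp|f(\gamma(t))|$. By Lemma~\ref{lem:bdry}, $L$ is a calibrated cycle in $D\times\{|z|<r\}$, and its support contains $D\times\{0\}$. This region contains at least $cr^{-d}$ disjoint balls of radius $cr$ centred on $D\times\{0\}$. Applying (D) in each of them gives $|f(\gamma(t))|\ge c'r^{k-d}=c'r^m$. Now use $f=P+O(r^{m+1})$.
\end{proof}

\section{Circle stabilizers}\label{sec:circle}
In this section, we consider situation (a) with $K=S^1$ and $d=k-2$. The data need not be Hamiltonian.

If $k=3$, then $K$ fixes $U_2(p)$ and acts on $N=\C^3$ with weights $w_1,w_2,w_3$ of sum zero. If $k=4$, then $K$ fixes $e=(U_2\times U_3)(p)$ and acts on $e^\perp=\C^3$ through $\SU(3)$, with $\fm(p)$ as an invariant complex line. Thus $N=\R e\oplus\C^2$, and the weights $w_1,w_2$ on $\C^2$ sum to minus the weight on $\fm(p)$.

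In both cases \eqref{eq:flat} shows that $\beta_0$ is a non-zero multiple of $\omega(A_1z,\cdot)$. After multiplying $Z$ by a non-zero constant, its linear part is $z_j\mapsto w_jz_j$, and zero on $\R e$. The kernel of this map is the fixed subspace of $K$, on which $Z$ vanishes. By fact (S) of Appendix~\ref{app:ode}, the trajectories tending to $0$ fill two $K$-invariant analytic manifolds $W^\pm$, tangent to the sums of the positive and of the negative weight spaces. Each has dimension $0$, $2$ or $4$.

\begin{proposition}\label{prop:circle}
Let $W=W^\pm$.
\begin{enumerate}
\item If $\dim W=2$, then $D\times W$ is smooth, and is the closure of a single $L_\gamma$.
\item If $\dim W=4$, let its weights be in the ratio $a:b$, with $1\le a\le b$ coprime. The $L_\gamma$ with $\gamma\subset W$ are parametrized by a $2$-sphere. If $a=1$, those that are calibrated are smooth. If $a\ge2$, two are smooth and the others have the form of an $(a,b)$-cusp.
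\item Near $p$, the cycle $T_0$ of Proposition~\ref{prop:dec} is a multiple of one smooth submanifold. It is zero unless some $w_j$ vanishes.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the weights on $W$ are positive. Then $|z|$ increases along $Z$ on $W$, so each trajectory meets a small sphere in $W$ exactly once. This proves (1), and in (2) it gives the parametrization by $S^3/K\cong S^2$.

For (2), rescale so that the weights are $a,b$. The eigenvalues of $Z|_W$ are $a,a,b,b$, so the Poincar\'e--Dulac theorem applies \cite[Chapter 5]{Arn}. It gives an analytic change of coordinates, tangent to the identity, after which only resonant monomials remain. This change is unique if we require that it contain no resonant monomial itself, and it therefore commutes with $K$.

A monomial $z^\mu\bar z^\nu\partial_{z_j}$ is resonant if $w\cdot(\mu+\nu)=w_j$, and is $K$-invariant if $w\cdot(\mu-\nu)=w_j$. Together these force $\nu=0$. The only non-linear possibility is $z_1^b\partial_{z_2}$, when $a=1<b$. Hence
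\[\dot z_1=az_1,\qquad \dot z_2=bz_2+\lambda z_1^b,\]
with $\lambda=0$ unless $a=1<b$. The closure of $K\cdot\gamma$ is thus parametrized by
\[t\longmapsto\big(c_1t^a,\ (c_2+\lambda c_1^b\log|t|)\,t^b\big),\qquad t\in\C .\]
For $c_1=0$ this is the $z_2$-axis. For $a=1$ and $c_1\neq0$ it is a $C^1$ graph over the $z_1$-axis, so $L_\gamma$ is smooth by (A) if it is calibrated. For $a\ge2$ it is the $z_1$-axis if $c_2=0$, and a cusp if $c_1c_2\ne0$.

For (3), $Y=D\times\Sigma$ is a submanifold, and at most one $w_j$ vanishes. If none does, then $\dim Y<k$ and $T_0=0$. If one does and $k=3$, then $\dim Y=3$ and we use the constancy theorem. If one does and $k=4$, then $\dim Y=5$. A coassociative plane containing $U_2,U_3$ is orthogonal to $U_2\times U_3$, which is tangent to $Y$ at $p$. So $T_0$ is tangent to the rank four distribution $TY\cap(U_2\times U_3)^\perp$, and Lemma~\ref{lem:smooth} applies.
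\end{proof}

The last case has a concrete description when $\fk\oplus\fm=\mathfrak{su}(2)$ and $K$ is generated by $V_1$. The fixed set $F$ of $K$ is then $3$-dimensional, and it is associative because its tangent spaces are closed under the cross product. On $F$ we can write
\begin{equation}\label{eq:nu}
\vphi(V_2,V_3,\cdot)|_F=d\nu ,
\end{equation}
as in situation (b). The planes $\langle V_2,V_3\rangle$ and $\ker d\nu$ are orthogonal complex lines in $(V_2\times V_3)^\perp$. Hence $\SU(2)\cdot\{\nu=\mathrm{const}\}$ is coassociative, and $T_0$ is locally a multiple of such a submanifold.

\section{Conical singularities}\label{sec:cone}
In this section, $K$ is $\T^2$ or $\SU(2)$ and the data are Hamiltonian. We show that the trajectories tending to $0$ are governed by $P$, and then compute $P$ in each case.

Let $\mathcal C$ be the set of critical points of $P$ on the unit sphere of $E$ at which $P\ne0$. We say that $P$ is \emph{rigid} if $\mathcal C$ is a submanifold of the sphere, along which the Hessian of $|P|$ is negative definite in the normal directions.

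\begin{proposition}\label{prop:cone}
If $P$ is rigid, the cycles $L_\gamma$ with $\gamma$ tending to $0$ correspond bijectively to the $K$-orbits that meet $\mathcal C$. The cycle corresponding to $K\theta_0$ is conical, with model $\R^d$ times the cone over $K\theta_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth} and Lemma~\ref{lem:ode}, the trajectories tending to $0$ are exactly the curves $r\theta(r)$, one for each value $\theta(0)=\theta_0\in\mathcal C$. An element of $K$ that fixes $\theta_0$, or a point of the curve, preserves $E$, the line field of $Z$ and the function $r$. By uniqueness it fixes the whole curve, including $\theta_0$. So the stabilizer is constant. For the same reason, two curves are related by $K$ if and only if their limiting directions are.
\end{proof}

\subsection{The stabilizer $\T^2$}
Here $d=k-3$, and $K$ acts as the diagonal torus of $\SU(3)$.

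\begin{proposition}\label{prop:T2}
For $k=3$, the invariant cycles near $p$ are the sums of three smooth associatives and two Harvey--Lawson conical cycles, taken with non-negative integer multiplicities. For $k=4$, they are the sums of two conical cycles modelled on $\R$ times the Harvey--Lawson cone.
\end{proposition}

\begin{proof}
Take $A_1=i\operatorname{diag}(1,0,-1)$ and $A_2=i\operatorname{diag}(0,1,-1)$. Then $\omega(A_1z,A_2z)=0$ and $\Omega(A_1z,A_2z,\cdot)=-d(z_1z_2z_3)$. So $P$ is a non-zero multiple of $\Re(z_1z_2z_3)$ on $\R\oplus\C^3$ if $k=3$, and of $\Im(z_1z_2z_3)$ on $\C^3$ if $k=4$. With $\psi=\arg(z_1z_2z_3)$, shifted by $\pi/2$ when $k=4$,
\[\log|P|=\tfrac12\textstyle\sum_j\log|z_j|^2+\log|\cos\psi|+\mathrm{const}.\]
Thus $\mathcal C=\{|z_j|^2=\frac13,\ \sin\psi=0\}$ consists of two $K$-orbits, and $P$ is rigid by strict concavity of $\log$ and of $\log|\cos|$.

The set $D\times\Sigma$ is the union of the three $3$-manifolds $\R\times\C_j$, where $\C_j$ is a coordinate axis. For $k=4$ this gives $T_0=0$. For $k=3$, each $\R\times\C_j$ is the fixed set of a circle, hence associative. The constancy theorem, applied off the common line, shows that $T_0$ is a sum of multiples of them.
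\end{proof}

\subsection{The stabilizer $\SU(2)$}
Here $d=0$. As in Proposition~\ref{prop:T2}, sums are taken with non-negative integer multiplicities.

\begin{proposition}\label{prop:SU2a}
The invariant associative cycles near $p$ are the sums of: one smooth associative in types I and II; three smooth associatives in type III; one Bor\r{u}vka conical cycle in type IV.
\end{proposition}

\begin{proof}
We are in situation (b). In type I, $E\cap B=\Sigma$ is the $3$-dimensional fixed set, which is associative, and $T=T_0$ is a multiple of it. In the other types $\dim\Sigma\le1$, so $T_0=0$.

In types II and IV, $E$ is a line, and its two rays are exchanged by the Weyl element. They sweep out $\Im\HH$ and the Bor\r{u}vka cone respectively. In type III, $E=\{(x,\zeta,0,0)\}\cong\R\oplus\C$, and \eqref{eq:flat} shows that $P$ is a non-zero multiple of $\Re\zeta^3$. This is rigid, with $\mathcal C=\{x=0,\ \zeta^6=1\}$. The Weyl element sends $\zeta$ to $-\zeta$. So we get three cycles, whose models are the planes $\zeta\R^3$. They are smooth by (A).
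\end{proof}

\begin{proposition}\label{prop:SU2c}
The invariant coassociative cycles near $p$ are the finite sums of:
\begin{itemize}
\item in type I, one smooth coassociative;
\item in type II, one smooth coassociative and an $S^2$-family of Lawson--Osserman conical cycles;
\item in type III, three smooth coassociatives and one quadric conical cycle;
\item in type IV, one tetrahedral and one dihedral conical cycle.
\end{itemize}
\end{proposition}

\begin{proof}
We are in situation (a). The polynomial $P$ is an invariant quartic, and
\begin{equation}\label{eq:eik}
|\nabla P|^2=\det G,\qquad G_{ij}=\langle A_iz,A_jz\rangle .
\end{equation}
In types I, II and IV, the set $\Sigma$ is $3$-dimensional, so $T_0=0$.

\emph{Types I and II.} Put $s_1=|x|^2$ and $s_2=|v|^2$, and let $\epsilon=0$ in type I and $\epsilon=1$ in type II. Using the generators $i,j,k$ of $\mathfrak{sp}(1)$, we have $\det G=s_2(s_2+4\epsilon s_1)^2$. The group $\Sp(1)^2$ preserves $P$, and $\nabla P=0$ where $v=0$. Hence $P=c_1s_1s_2+c_2s_2^2$. Then \eqref{eq:eik} reads
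\[4s_2\big(c_1^2s_1^2+(c_1^2+4c_1c_2)s_1s_2+4c_2^2s_2^2\big)=s_2(s_2+4\epsilon s_1)^2,\]
which gives $P=\pm\frac14s_2(s_2-8\epsilon s_1)$.

On the unit sphere, $|P|$ has a normally non-degenerate maximum along the orbit $\{x=0\}$, whose cone is a plane. In type I there is nothing else in $\mathcal C$. In type II, $\pm4P=s_2(9s_2-8)$, and there is one more such maximum, along $\{s_2=\frac49\}\cong S^2\times S^3$. The group $K$ acts freely on this set with quotient $S^2$. The cones over these orbits are the $\Sp(1)^2$-translates of the Lawson--Osserman cone.

\emph{Type IV.} By Lemma~\ref{lem:cubic}, $P$ is rigid and $\mathcal C$ consists of the tetrahedral and the dihedral orbit.

\emph{Type III.} Write $z=\xi+i\eta$ with $\xi,\eta\in\R^3$, and put $\mu=\xi\times\eta$. Since $\Omega(A_1z,A_2z,A_3z)=0$, only $\frac12\omega^2$ contributes to $\beta_0$. As $\mu$ is the moment map up to sign, we get $\beta_0=\pm\sum\mu_i\,d\mu_i$. So
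\[\pm P=\tfrac12|\xi\times\eta|^2=\tfrac18\big(|z|^4-|z\cdot z|^2\big).\]
At a point of $\mathcal C$, the equation $\nabla P=4P\cdot(x,z)$ forces $x=0$, $\xi\perp\eta$ and $|\xi|=|\eta|$. Thus $\mathcal C$ is the link of the quadric cone, a single orbit. The map $(x,z\cdot z)$ is a submersion along it, so $P$ is rigid.

It remains to find $T_0$ in type III. Here $\Sigma=K\cdot F$, where $F\cong\R\oplus\C$ is the fixed set of a circle, with coordinates $(x,\zeta)$ as in Proposition~\ref{prop:SU2a}. By \eqref{eq:nu}, away from the $x$-axis $T_0$ is a locally finite sum of $K$-sweeps of components of level sets of $\nu$. Normalize $\nu(0)=0$. Then $\nu$ vanishes to third order along the axis. So $\nu/|\zeta|^3$ is analytic in $(x,|\zeta|,\arg\zeta)$, and at $x=|\zeta|=0$ it is a non-zero multiple of $\cos(3\arg\zeta)$. By the implicit function theorem, $\{\nu=0\}$ consists of the axis and six half-surfaces.

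The sweep of each component is a cycle. For non-zero levels it is a closed submanifold. For a half-surface, cutting at distance $\delta$ from the axis creates a boundary of volume $O(\delta^2)$. By (D), only finitely many sweeps come near $p$, and only those of the half-surfaces contain $p$. The Weyl element pairs the half-surfaces, so there are three such sweeps. Each has a plane $\R\oplus e^{i\psi}\R^3$ of multiplicity one as its tangent cone, and is smooth by (A).
\end{proof}

\section{The classification}\label{sec:class}
In this section, we combine the previous cases to prove the first two results of the introduction.

\begin{theorem}\label{thm:main}
Let $T$ be a calibrated $k$-cycle with $k-1$ linearly independent infinitesimal symmetries on a connected neighbourhood of $p\in\supp T$. Near $p$, $T$ is a finite sum, with positive integer multiplicities, of calibrated cycles that are smooth, cusps or conical. For $k=3$ the conical models are the Harvey--Lawson and Bor\r{u}vka cones. For $k=4$ they are $\R$ times the Harvey--Lawson cone, and the Lawson--Osserman, quadric, tetrahedral and dihedral cones.
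\end{theorem}

\begin{proof}
Let $\mathfrak s$ be the Lie algebra of all infinitesimal symmetries of $T$ on a small normal ball about $p$. By analyticity, $\dim\mathfrak s\ge k-1$. The elements of $\G$ which, acting linearly in normal coordinates, preserve $\vphi$ and $T$ form a compact group. The Lie algebra of its identity component $K_0$ consists of the elements of $\mathfrak s$ that vanish at $p$. Let $\fm$ be a $K_0$-invariant complement of this subalgebra, and let $d=\dim\fm$.

If $d\ge k-1$, apply Lemma~\ref{lem:smooth}. If $d=k-2$, then $K_0$ contains a circle, and we apply Propositions~\ref{prop:dec} and~\ref{prop:circle}.

Suppose that $d\le k-3$, so that $\dim K_0\ge k-1-d\ge2$. If $K_0$ is not abelian, it contains an image of $\SU(2)$. We then replace $\fm$ by $0$ and apply Proposition~\ref{prop:SU2a} or~\ref{prop:SU2c}. If $K_0$ is abelian, then $K_0=\T^2$, because $\G$ has rank two. Hence $d=k-3\le1$, so $K_0$ acts trivially on $\fm$ and the data are Hamiltonian. Proposition~\ref{prop:T2} applies.
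\end{proof}

A compact connected group of dimension at least $k-1$ contains $\T^{k-1}$ or an image of $\SU(2)$. So let $H$ be one of these two groups, acting on $(M,\vphi)$ with finite kernel. A \emph{branch} at $p$ is a non-zero germ at $p$ of a calibrated cycle, invariant under the Lie algebra of $H$, that is not a sum of two such germs. If the orbit of $p$ has dimension at least $k-1$, Lemma~\ref{lem:smooth} and its proof show that there is at most one branch, and that it is smooth.

\begin{theorem}\label{thm:table}
Suppose that the orbit of $p$ has dimension at most $k-2$, and let $K$ be the identity component of its stabilizer. The branches at $p$ are exactly those in Table~\ref{tab}. Every invariant calibrated cycle is a finite sum of them near $p$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{cc|l|l|l}
$k$&$H$&$K$ and its action&smooth branches&singular branches\\\hline
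3&$\T^2$&$S^1$, $(0,1,-1)$&3&none\\
&&$S^1$, $(1,b,-1-b)$, $b\ge1$&an $S^2$-family and 1 more&none\\
&&$S^1$, $(a,b,-a-b)$, $2\le a<b$&3&$S^2\setminus\{2\text{ pts}\}$ of $(a,b)$-cusps\\
&&$\T^2$&3&2 Harvey--Lawson\\\hline
3&$\SU(2)$&type I or II&1&none\\
&&type III&3&none\\
&&type IV&0&1 Bor\r{u}vka\\\hline
4&$\T^3$&$S^1$&2&none\\
&&$\T^2$&0&2 of $\R\times$Harvey--Lawson\\\hline
4&$\SU(2)$&$S^1$, $w_1=w_2$&an $S^2$-family&none\\
&&$S^1$, $w_1\ne w_2$&2&none\\
&&type I&1&none\\
&&type II&1&$S^2$ of Lawson--Osserman\\
&&type III&3&1 quadric\\
&&type IV&0&1 tetrahedral, 1 dihedral
\end{tabular}
\medskip
\caption{The branches at a degenerate orbit. For $H=\T^2$, the weights are taken coprime, up to order and overall sign.}\label{tab}
\end{table}

\begin{proof}
Let $\fm$ be a $K$-invariant complement of $\fk$ in the Lie algebra of $H$. The data are Hamiltonian, so every trajectory tending to $0$ gives a calibrated cycle, by Lemma~\ref{lem:growth}. For $\dim K\ge2$ the table restates Propositions~\ref{prop:T2}, \ref{prop:SU2a} and~\ref{prop:SU2c}. For $K=S^1$ we use Proposition~\ref{prop:circle}.

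If $H=\T^2$, the weights are $(a,b,-a-b)$ with $0\le a\le b$. For $a=0$, the manifolds $W^\pm$ give two branches, and the fixed set of $K$ is the third. For $a\ge1$, they have dimensions $4$ and $2$, and $T_0=0$.

If $H=\T^3$, then $K$ fixes $\fm(p)$, so $w_1=-w_2\ne0$. There are two smooth branches.

If $H=\SU(2)$, the weight on $\fm(p)$ is $\pm2$, so we may assume $w_1+w_2=2$. If $w_1=w_2=1$, we get an $S^2$-family of smooth branches. Otherwise $w_1\ge2$ and $w_2\le0$, after reordering. One smooth branch comes from $W^+$. A second comes from $W^-$ if $w_2<0$, and from \eqref{eq:nu} if $w_2=0$.

Each listed cycle has multiplicity one and a connected, dense regular part. So none of them decomposes further.
\end{proof}

The last statement of the regularity theorem of \cite{AT} is contained in the rows for $\T^3$. The other two are recovered as follows. Smoothness has to be understood branch by branch, because the table shows that smooth invariant cycles can meet.

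\begin{corollary}\label{cor:AT}
If $\T^2\times\SU(2)$ acts on $(M,\vphi)$ with finite kernel, all branches of $\T^2$-invariant associatives and of $\SU(2)$-invariant coassociatives are smooth.
\end{corollary}

\begin{proof}
No point is fixed by the whole group, since $\G$ has rank two. The fixed set of $\T^2$ would be a curve preserved by $\SU(2)$, hence fixed by it pointwise, so it is empty. Similarly, if a circle in $\T^2$ fixes $p$ with three non-zero weights, then $\SU(2)$ fixes $p$. As it commutes with the circle, the weights are $(1,1,-2)$. This excludes all singular associative branches.

A fixed point of $\SU(2)$ of type II or IV is isolated, so it would be fixed by $\T^2$. One of type III lies on a curve of fixed points, so it would be fixed by a circle in $\T^2$. But the centralizer of $\SO(3)$ in $\SU(3)$ is finite. Only type I remains.
\end{proof}

\section{Examples}\label{sec:ex}
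In this final section, we show that Theorem~\ref{thm:main} is optimal, and we apply Theorem~\ref{thm:table} to the FHN manifolds.

\subsection{Flat examples}

\begin{proposition}\label{prop:sharp}
Every model in Theorem~\ref{thm:main} occurs. For $k=3$ and for $k=4$, there are infinitely many non-congruent calibrated cones with $k-2$ independent symmetries for which its conclusion fails.
\end{proposition}

\begin{proof}
Every row of Table~\ref{tab} with a singular branch is realized by the standard actions on $\R^7$ or on $S^1\times\C^3$. The complex surface $\C\times\{(t^a,t^b)\}\subset\C^3$ is a coassociative cusp. It is preserved by two translations and by the circle with weights $(-a-b,a,b)$.

Haskins \cite{Has} constructed infinitely many non-isometric special Lagrangian cones $C\subset\C^3$, each having as its link an embedded torus invariant under a circle in $\SU(3)$. For suitable phases, $C$ is associative with one symmetry, and $\R\times C$ is coassociative with two. If the conclusion of Theorem~\ref{thm:main} held for such a cone, it would be a sum of planes and of cones from our finite list. Its regular part is connected, so it would be one of them. This can happen for only finitely many $C$.
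\end{proof}

\subsection{The Foscolo--Haskins--Nordstr\"om manifolds}
We use the following facts from \cite{FHN}, summarized in \cite[Section 3]{AT}. An FHN manifold is complete and simply connected, and $\SU(2)^2\times\U(1)$ acts on it with finite kernel. The singular orbit is $Y=\SU(2)^2/K'$, with action
\[(g_1,g_2,\lambda)\cdot[q_1,q_2]=[g_1q_1\bar\lambda,\ g_2q_2\bar\lambda].\]
The group $K'$ is the diagonal $\SU(2)$, one of the two factors, or a circle $\{(e^{in_2s},e^{-in_1s})\}$ with $n_1n_2>0$. In the last case $Y\cong S^2\times S^3$. The family includes the Bryant--Salamon metric on $S^3\times\R^4$.

\begin{theorem}\label{thm:FHN}
Let $M$ be an FHN manifold, and let $2\le a<b$ be coprime.
\begin{enumerate}
\item There is a $\T^2$-invariant associative cycle in $M$ with a Harvey--Lawson conical branch.
\item There is a two-parameter family of $\T^2$-invariant associative cycles in $M$, each with an $(a,b)$-cusp along a circle.
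\item If $Y\cong S^2\times S^3$, there is a compact $\T^2$-invariant associative cycle whose singular set consists of two circles of $(a,b)$-cusps.
\end{enumerate}
These cycles have no boundary in $M$, so their supports are complete.
\end{theorem}

\begin{proof}
Let $\T^3$ be the standard maximal torus, and let $p=[1,1]\in Y$. As $K'$ has rank one, the $\T^3$-orbit of $p$ is a circle. So the identity component $K$ of its stabilizer acts on $T_pM$ as the diagonal torus of $\SU(3)$. For (1), take $H=K$. For (2), let $H$ be generated by the circle in $K$ with weights $(a,b,-a-b)$ and by a circle of $\T^3$ complementary to $K$. Theorem~\ref{thm:table} provides the required branches at $p$.

We must extend them to $M$. Since $M$ is simply connected, $X=U_1\times U_2$ is the gradient of an $H$-invariant function $f$ on $M$. Each of our branches is swept out by a gradient line, which we continue to a maximal one, $\gamma$. The volume swept out by a segment of $\gamma$ is proportional to the change of $f$ along it. As $f$ is monotone along $\gamma$, the associative $H\cdot\gamma$ has finite volume in compact sets. An end of $\gamma$ either leaves every compact set, or is defined for infinite time with $f$ bounded. In the second case the proof of Lemma~\ref{lem:bdry} applies. So $H\cdot\gamma$ is a cycle in $M$.

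For (3), the generator $U$ of $\U(1)$ has no zeros on $Y$, and its orbits are the fibres of $\pi:Y\to S^2\times S^2$. Write $T_pY=\R U\oplus E_1\oplus E_2$, where the $K$-invariant planes $E_i$ project to the tangent planes of the two spheres. The only $2$-planes in $\R\oplus\C^3$ preserved by the diagonal torus are the coordinate axes. Hence the complex structure $|U|^{-1}U\times\cdot$ on $U^\perp$ preserves $E_1$ and $E_2$.

By homogeneity, it descends to an invariant complex structure on $S^2\times S^2$ preserving both factors. This identifies $S^2\times S^2$ with $\C\mathbb P^1\times\C\mathbb P^1$. The preimage under $\pi$ of any complex curve has tangent planes $\langle U,v,U\times v\rangle$, so it is a compact associative cycle. Take the closure of $\{(t^a,t^b):t\in\C\}$. It is preserved by a circle in $\SU(2)^2$, and its only singular points are the $(a,b)$-cusps at $t=0$ and $t=\infty$.
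\end{proof}

\appendix

\section{Trajectories near a degenerate zero}\label{app:ode}
In this appendix, we prove the ODE statement used in Proposition~\ref{prop:cone}. We need the stable manifold theorem in the following form (see \cite{HPS,IY}).

\begin{itemize}
\item[(S)] Let an analytic vector field vanish at $0$. The solutions that tend to $0$ exponentially as $t\to+\infty$ fill, near $0$, an analytic submanifold. It is tangent to the sum of the generalized eigenspaces of the linear part whose eigenvalues have negative real part. The same holds for $t\to-\infty$ with positive real parts. If the field vanishes on a submanifold through $0$, and the eigenvalues transverse to it have non-zero real part, then every solution that tends to $0$ does so exponentially.
\end{itemize}

\begin{lemma}\label{lem:ode}
Let $Z=\nabla P+O(|z|^m)$ be analytic, where $P$ is homogeneous of degree $m\ge2$ and rigid. For each $\theta_0\in\mathcal C$ there is exactly one trajectory tending to $0$ with $z/|z|\to\theta_0$. It has the form $r\theta(r)$, with $\theta$ analytic at $r=0$. Every trajectory that tends to $0$ and satisfies $|P(z)|\ge c|z|^m$ is one of these.
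\end{lemma}

\begin{proof}
Write $z=r\theta$ with $|\theta|=1$, and let $\nabla^S$ denote the gradient on the sphere. Then
\[\dot r=r^{m-1}\big(mP(\theta)+O(r)\big),\qquad \dot\theta=r^{m-2}\big(\nabla^SP(\theta)+O(r)\big).\]
Where $|P(\theta)|\ge c$ and $r$ is small, we can use $\tau=\log r$ as time. With $u=\frac1m\log|P|$, we obtain the system
\begin{equation}\label{eq:blow}
r'=r,\qquad \theta'=\nabla^Su(\theta)+O(r),
\end{equation}
which is analytic across $r=0$. For $\theta_0\in\mathcal C$, its linearization at $(0,\theta_0)$ has the eigenvalue $1$, together with those of the Hessian of $u$, which are non-positive. By (S), the solutions converging exponentially to $(0,\theta_0)$ as $\tau\to-\infty$ form an analytic curve transverse to $\{r=0\}$. This gives the trajectory $r\theta(r)$.

Now take any solution of \eqref{eq:blow} with $|P(\theta)|\ge c$ as $\tau\to-\infty$. We must show that $\theta$ converges exponentially to a point of $\mathcal C$. We have $u'=|\nabla^Su|^2+O(e^\tau)$, and $u$ is bounded, so $|\nabla^Su|^2$ is integrable at $-\infty$. It is also uniformly continuous in $\tau$, so it tends to zero. Hence $\theta$ approaches a compact connected subset of $\mathcal C$, on which $u$ has a constant value $u_0$.

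By rigidity, $\delta=u_0-u(\theta)$ is eventually non-negative and comparable to $|\nabla^Su|^2$. Therefore, for some $\lambda>0$,
\[\delta'\le-|\nabla^Su|^2+Ce^\tau|\nabla^Su|\le-\lambda\delta+C'e^{2\tau}.\]
Integrating from $-\infty$, and using that $\delta$ is bounded, gives $\delta=O(e^{2\tau})$. Thus $\theta'=O(e^\tau)$, and $\theta=\theta_0+O(e^\tau)$ for some $\theta_0\in\mathcal C$.
\end{proof}

\section{The quartic invariant of harmonic cubics}\label{app:cubic}
In this appendix, we treat type IV. The two critical orbits below were found by Ejiri and Mashimo \cite{Eji,Mas}. We also need their non-degeneracy, so we give a direct proof. The device of rotating a cubic so that it is maximal at a fixed point goes back to \cite{Eji}.

\begin{lemma}\label{lem:cubic}
In type IV with $k=4$, the polynomial $P$ is rigid. The set $\mathcal C$ is the union of the orbits of the unit cubics proportional to $x_1x_2x_3$ and to $x_1^3-3x_1x_2^2$.
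\end{lemma}

\begin{proof}
Let $A_1,A_2,A_3$ be the unit speed rotations, and put $L_j=iA_j$. Use the standard orthonormal weight basis $e_{-3},\dots,e_3$ of the complexification, in which
\[L_3e_j=je_j,\qquad (L_1+iL_2)e_j=\sqrt{12-j(j+1)}\;e_{j+1}.\]
The components of weight $\pm1$ of a cubic $h$ vanish exactly when the north pole is a critical point of $h|_{S^2}$. The unit cubics with this property form a $4$-sphere $\mathcal S$, consisting of the elements
\[h=c_0e_0+\tfrac1{\sqrt2}(c_2e_2+\bar c_2e_{-2})+\tfrac1{\sqrt2}(c_3e_3-\bar c_3e_{-3}),\qquad c_0\in\R .\]
Rotating a maximum point of $h$ to the pole, we see that every orbit of unit cubics meets $\mathcal S\cap\{c_0\ne0\}$.

Put $n_j=|c_j|^2$, so that $n_0+n_2+n_3=1$. For the matrix $G$ of \eqref{eq:eik}, the formulas above give $\tr G=12$ and
\[G_{33}=4n_2+9n_3,\quad |G_{11}-G_{22}+2iG_{12}|^2=240\,n_0n_2,\quad |G_{13}+iG_{23}|^2=\tfrac{75}2\,n_2n_3 .\]
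So on $\mathcal S$ the invariant quartic $q=\tr G^2$ is
\begin{equation}\label{eq:q}
q=48+\tfrac32(5n_3-4n_0)^2+120\,n_0n_2+75\,n_2n_3 .
\end{equation}
The invariants of the binary sextic are generated in degrees $2,4,6,10,15$, so $|h|^4$ and $q$ span the invariant quartics. The orbit of $e_0$ is $2$-dimensional, so $\nabla P(e_0)=0$ and hence $P(e_0)=0$. Since $q(e_0)=72$, $P$ is a non-zero multiple of $q-72|h|^4$.

A critical point of $q$ lying in $\mathcal S$ gives a critical point of \eqref{eq:q} on the open face of the simplex that contains $(n_0,n_2,n_3)$. On the faces with $n_0>0$, these points and their values are
\[(1,0,0):72,\qquad(\tfrac15,\tfrac{12}{25},\tfrac8{25}):72,\qquad(\tfrac59,0,\tfrac49):48,\qquad(\tfrac58,\tfrac38,0):\tfrac{171}2 .\]
Only the last two have $P\ne0$. Normalize the sign of $c_0$ by requiring that $h$ be positive at the pole. Each of the two then determines $h$ up to rotation about the pole. So $\mathcal C$ consists of two orbits, on which $q$ attains its minimum $48$ and its maximum $171/2$. By \eqref{eq:q}, they contain the cubics with $n_2=1$ and with $n_3=1$ respectively. These are the two cubics in the statement.

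Both cubics have non-degenerate maxima on $S^2$. So $\mathcal S$ is transverse to their orbits at the two critical points above, and it suffices to check rigidity inside $\mathcal S$, modulo rotations about the pole. Near $(\frac59,0,\frac49)$ we have
\[q-48=\tfrac32(5n_3-4n_0)^2+(120n_0+75n_3)|c_2|^2,\]
which is a non-degenerate minimum. At $(\frac58,\frac38,0)$, the restriction to $c_3=0$ is $72+72n_2-96n_2^2$, and
\[(\partial_{n_3}-\partial_{n_0})\,q=27(5n_3-4n_0)-45n_2<0 .\]
As $n_3=|c_3|^2$, this is a non-degenerate maximum. In both cases $|q-72|$ has a non-degenerate maximum normal to the orbit.
\end{proof}

\begin{thebibliography}{FHN}
\bibitem[All]{All} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem[Arn]{Arn} V.~I. Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, 2nd ed., Springer, 1988.
\bibitem[AT]{AT} B. Aslan and F. Trinca, \emph{On $G_2$ manifolds with cohomogeneity two symmetry}, arXiv:2306.03569.
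\bibitem[DK]{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
\bibitem[Eji]{Eji} N. Ejiri, \emph{Totally real submanifolds in a $6$-sphere}, Proc. Amer. Math. Soc. 83 (1981), 759--763.
\bibitem[FHN]{FHN} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Infinitely many new families of complete cohomogeneity one $G_2$-manifolds: $G_2$ analogues of the Taub--NUT and Eguchi--Hanson spaces}, J. Eur. Math. Soc. 23 (2021).
\bibitem[Gol]{Gol} E. Goldstein, \emph{Calibrated fibrations on complete manifolds via torus action}, arXiv:math/0002097.
\bibitem[Has]{Has} M. Haskins, \emph{Special Lagrangian cones}, Amer. J. Math. 126 (2004), arXiv:math/0005164.
\bibitem[HL]{HL} R. Harvey and H.~B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).
\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
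\bibitem[IY]{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Amer. Math. Soc., 2008.
\bibitem[Kaw]{Kaw} K. Kawai, \emph{Cohomogeneity one coassociative submanifolds in the bundle of anti-self-dual $2$-forms over the $4$-sphere}, Comm. Anal. Geom. 26 (2018).
\bibitem[KL]{KL} S. Karigiannis and J.~D. Lotay, \emph{Bryant--Salamon $\G$ manifolds and coassociative fibrations}, arXiv:2002.06444.
\bibitem[LO]{LO} H.~B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977).
\bibitem[Lot1]{Lot1} J.~D. Lotay, \emph{Calibrated submanifolds of $\R^7$ and $\R^8$ with symmetries}, arXiv:math/0601764.
\bibitem[Lot2]{Lot2} J.~D. Lotay, \emph{Stability of coassociative conical singularities}, arXiv:0910.5092.
\bibitem[Mas]{Mas} K. Mashimo, \emph{Homogeneous totally real submanifolds of $S^6$}, Tsukuba J. Math. 9 (1985), 185--202.
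\bibitem[MS]{MS} T.~B. Madsen and A. Swann, \emph{Toric geometry of $\G$-manifolds}, arXiv:1803.06646.
\bibitem[Sek]{Sek} K. Sekigawa, \emph{Almost complex submanifolds of a $6$-dimensional sphere}, Kodai Math. J. 6 (1983), 174--185.
\bibitem[Sim1]{Sim1} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
\bibitem[Sim2]{Sim2} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\end{thebibliography}

\end{document}
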